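# The size of the coefficients in signed triangulations of non-convex polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan, Bárány and Robins proved that the indicator function of a non-convex polytope in $\mathbb R^d$ is an integer combination of indicator functions of simplices spanned by its algebraic vertices. We show that the coefficients can be chosen smaller than $(5/4)^d+\binom{d+1}{2}$ in absolute value, and in $\{0,\pm1\}$ when $d\le 3$. We also show that the optimal bound is $\gamma^{d+o(d)}$ for a constant $1.012<\gamma\le 1.25$. Consequently the "inclusion–exclusion" conjecture of Gravin, Pasechnik, Shapiro and Shapiro is true in dimension three and false in all large dimensions.

## 1. Introduction

A *generalized polytope* in $\mathbb R^d$ is a non-empty finite union of $d$-dimensional convex polytopes. We write $[X]$ for the indicator function of $X$. Identities between functions, and statements about their values, are understood almost everywhere.

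For a finite set $S$, let $\mathcal T(S)$ be the set of full-dimensional simplices with vertices in $S$. A *signed triangulation* of $P$ on $S$ is an identity
$$[P]=\sum_{T\in\mathcal T(S)}\alpha_T[T],\qquad \alpha_T\in\mathbb R .$$

We use two notions of vertex.

* A point is an *algebraic vertex* of $P$ if the indicator function of the tangent cone of $P$ at that point is not a linear combination of indicator functions of polyhedral cones that are unions of parallel lines [1]. These points form the set $V_a(P)$.
* A point is a *combinatorial vertex* of $P$ if, in every dissection of $P$ into finitely many simplices with disjoint interiors, it is a vertex of some simplex [7]. These points form the set $V_c(P)$.

### Previous results

**Theorem ABR** (Akopyan, Bárány, Robins [1, Theorem 1]). *Every generalized polytope $P$ has a signed triangulation on $V_a(P)$ with integer coefficients. If $P$ has a signed triangulation on $S$, then $V_a(P)\subseteq S$.*

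In particular $V_a(P)\subseteq V_c(P)$. Gaifullin [5] had obtained a decomposition on the larger set of geometric vertices. Gravin, Pasechnik, Shapiro and Shapiro [7] had obtained real coefficients under a non-degeneracy assumption, which, as they note, can be removed using [3].

Theorem ABR states no bound on the coefficients. Following its proof gives $|\alpha_T|\le 2^{d-2}$ for $d\ge2$. After it appeared, the following strengthening was proposed.

**Conjecture GPSS** ([7, Conjecture 8]). *If $S$ is finite and $V_c(P)\subseteq S$, then $P$ has a signed triangulation on $S$ with all coefficients in $\{0,\pm1\}$.*

It is noted in [7] that this holds for $d=2$ and for convex $P$. To my knowledge it has remained open for every $d\ge3$.

### New results

**Theorem 1.** *Let $P\subset\mathbb R^d$ be a generalized polytope.*

1. *$P$ has an integer signed triangulation on $V_a(P)$ with $|\alpha_T|<(5/4)^d+\binom{d+1}{2}$.*
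2. *$P$ has an integer signed triangulation on $V_a(P)$ with $|\alpha_T|\le\max(1,2^{d-3})$.*

*In either case, all simplices used can be required to have a prescribed point of $V_a(P)$ as a vertex.*

Exponential growth is unavoidable, even if real coefficients and all combinatorial vertices are allowed. To state this, define:

* $A(d)$, the least number such that every generalized polytope $P\subset\mathbb R^d$ has an *integer* signed triangulation on $V_a(P)$ with $|\alpha_T|\le A(d)$;
* $B(d)$, the least number such that every such $P$ has a *real* signed triangulation on $V_c(P)$ with $|\alpha_T|\le B(d)$.

**Theorem 2.** *There is a constant $\gamma$ with $1.012<(9/4)^{1/67}\le\gamma\le 5/4$ such that*
$$\gamma^{\,d-o(d)}\le B(d)\le A(d)<\gamma^d+\binom{d+1}{2}.$$
*Moreover, $A(d)\ge2$ for every $d\ge66$.*

**Corollary 3.** *Conjecture GPSS is true for $d\le3$ and false for every sufficiently large $d$.*

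Sections 2–4 prove the upper bounds. Section 5 constructs a $\pm1$-valued function in dimension 66 that needs a coefficient of size at least $9/4$. Section 6 amplifies it and removes the unwanted combinatorial vertices.

## 2. Sections and cones

Let $S$ be a finite subset of an affine space of dimension $m$. Let $M(S)$ be the real span of the functions $[T]$, $T\in\mathcal T(S)$. An *expansion* of $f\in M(S)$ is an identity $f=\sum_{T\in\mathcal T(S)} c_T[T]$, and its *height* is $\max|c_T|$.

Let $\|f\|_S$ be the least height of an expansion of $f$. This is a norm on $M(S)$, and it does not increase when $S$ is enlarged. If $m=0$, functions are numbers and the norm is the absolute value. The constant in Theorem 2 is
$$\gamma=\sup\Big\{\|f\|_S^{1/(m+1)}:\ m\ge0,\ S\subset\mathbb R^m\text{ finite},\ f\in M(S)\text{ with values in }\{0,\pm1\}\Big\}.\tag{1}$$

We use the signed sections of [1]. Let $H$ be a hyperplane with a chosen positive side. The function $f_H$ on $H$ is the limit of $f$ from the positive side minus its limit from the negative side. The map $f\mapsto f_H$ is linear. For a full-dimensional convex polytope $C$, we have $[C]_H=\pm[C\cap H]$ if $C$ has a facet in $H$, and $[C]_H=0$ otherwise. The space $M(S\cap H)$ is always formed inside $H$.

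**Lemma 4.** *Let $m\ge1$ and $f\in M(S)$.*

*(a) We have $f_H\in M(S\cap H)$ and $\|f_H\|_{S\cap H}\le|S\setminus H|\cdot\|f\|_S$.*

*(b) We have $\|f_H\|_\infty\le2\|f\|_\infty$. The factor 2 can be dropped if $f\ge0$, or if $S$ lies in a closed half-space bounded by $H$.*

*(c) Fix $p\in S$. Let $H$ run over the hyperplanes that are spanned by points of $S$ and miss $p$, oriented so that $p$ is on the positive side. Given expansions $f_H=\sum_\tau c_{H,\tau}[\tau]$, we have*
$$f=\sum_H\sum_\tau c_{H,\tau}\,[\operatorname{conv}(p,\tau)].$$
*No simplex occurs twice in this sum.*

*Proof.* For (a), take the signed section of an expansion. Each $(m-1)$-simplex in $H$ is a facet of at most $|S\setminus H|$ members of $\mathcal T(S)$.

Part (b) is immediate, since $f$ vanishes outside $\operatorname{conv}S$.

Part (c) is the cone formula of [1]. For generic $x$, follow the ray from $p$ through $x$, starting at $x$. Along it $f$ is eventually zero, and it drops by $f_H(y)$ at each crossing point $y\in H$. So $f(x)$ is the sum of these drops. The part of the ray beyond $x$ meets $\tau$ exactly when $x\in\operatorname{conv}(p,\tau)$, which gives the formula. Finally, $\operatorname{conv}(p,\tau)$ determines $\tau$ and $H$. ∎

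## 3. The exponential upper bound

We apply the cone formula recursively with random apices, and average. Averaging over cones is a standard device in coboundary expansion; see for example [8]. The simplices that occur are the no-broken-circuit bases of a random order; compare [3].

**Proposition 5.** *If $S\subset\mathbb R^m$ and $f\in M(S)$, then $\|f\|_S\le(5/4)^{m+1}\|f\|_\infty$. In particular $\gamma\le5/4$.*

*Proof.* Give the points $s\in S$ independent uniform labels $u(s)\in(0,1)$. Apply Lemma 4(c) recursively down to dimension zero. In each flat, take as apex the point of $S$ in that flat with the largest label. This gives a random expansion $f=\sum_T c_T[T]$.

Its terms are indexed by the flags $E_0\subset\dots\subset E_m=\mathbb R^m$ of flats spanned by points of $S$, with $\dim E_j=j$, such that the point $p_j$ of largest label in $S\cap E_j$ is not in $E_{j-1}$. Here $E_{-1}=\emptyset$. The simplex of such a term is $\operatorname{conv}(p_0,\dots,p_m)$. Its coefficient is the iterated signed section of $f$ along the flag.

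Fix $T\in\mathcal T(S)$ and condition on the labels of its vertices. Number the vertices so that $u(p_0)<\dots<u(p_m)$. The only flag that can produce $T$ is $E_j=\operatorname{aff}(p_0,\dots,p_j)$.

Let $a_j$ be the number of points of $S$ in $E_j\setminus E_{j-1}$ other than $p_j$. None of these points is a vertex of $T$. The flag occurs exactly when, for each $j$, all these $a_j$ points have labels below $u(p_j)$. This has conditional probability $\prod_j u(p_j)^{a_j}$.

By Lemma 4(b), passing from $E_j$ to $E_{j-1}$ multiplies the supremum norm by at most 2. It multiplies it by at most 1 when $a_j=0$, since $p_j$ is then the only point of $S\cap E_j$ outside $E_{j-1}$. So the conditional expectation of $|c_T|$ is at most
$$\|f\|_\infty\prod_{j:\,a_j\ge1}2u(p_j)^{a_j}\ \le\ \|f\|_\infty\prod_{p\text{ vertex of }T}\max\{1,2u(p)\}.$$
The labels are independent and $\int_0^1\max\{1,2u\}\,du=5/4$. Hence $\mathbb E|c_T|\le(5/4)^{m+1}\|f\|_\infty$. The expansion $f=\sum_T(\mathbb E c_T)[T]$ has the required height. ∎

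Next we show that integrality costs only an additive quadratic term.

**Proposition 6.** *If $S\subset\mathbb R^m$ and $f\in M(S)$ is integer-valued, then $f$ has an integer expansion of height at most $\lceil\|f\|_S\rceil+m(m+3)/2$.*

*Proof.* We first recall the rounding argument of Beck and Fiala [2]. Let $R$ be a $\{0,\pm1\}$-matrix with at most $q$ non-zero entries in each column. Then any real vector $c$ can be rounded coordinatewise, up or down, to an integer vector $c'$ with $\|R(c-c')\|_\infty\le q$.

To see this, call a coordinate *floating* if it is not an integer. Call a row *active* if it has more than $q$ non-zero entries in floating columns. While floating coordinates exist, they outnumber the active rows. We can therefore move the floating coordinates, preserving the values of all active rows, until one of them becomes an integer. Repeat this. After a row becomes inactive, at most $q$ of its terms change, each by less than 1.

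Now use induction on $m$, the case $m=0$ being trivial. Take an expansion $f=\sum c_T[T]$ of height $\|f\|_S$, and orient all hyperplanes spanned by $S$. Define a matrix $R$, with rows indexed by the $(m-1)$-simplices $\tau$ on $S$, as follows. If $\tau$ is a facet of $T$, then $R_{\tau,T}=\pm1$ according to the side of $\operatorname{aff}\tau$ containing $T$. Otherwise $R_{\tau,T}=0$.

Each column has $m+1$ non-zero entries. Round $c$ to $c'$ as above, and put $g=f-\sum c'_T[T]$. Then $g$ is integer-valued, and
$$g_H=\sum_{\tau\subset H}\big(R(c-c')\big)_\tau[\tau].$$
Thus each $g_H$ is integer-valued and satisfies $\|g_H\|_{S\cap H}\le m+1$. By induction it has an integer expansion of height at most
$$m+1+\frac{(m-1)(m+2)}2=\frac{m(m+3)}2 .$$
By Lemma 4(c), so does $g$. Adding back $\sum c'_T[T]$ finishes the proof. ∎

**Proof of Theorem 1(1).** Put $S=V_a(P)$, so that $[P]\in M(S)$ by Theorem ABR. Each $[P]_H$ is a $\{0,\pm1\}$-valued function in dimension $d-1$. By (1), its norm is at most $\gamma^d$. By Proposition 6, it has an integer expansion of height at most
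$$\lceil\gamma^d\rceil+\frac{(d-1)(d+2)}2<\gamma^d+\binom{d+1}2 .$$
Apply Lemma 4(c) at the prescribed vertex. This proves
$$A(d)<\gamma^d+\binom{d+1}2,\tag{2}$$
and Theorem 1(1) follows because $\gamma\le5/4$. ∎

## 4. Dimension three

A *1-chain* on a finite set $S$ is an antisymmetric function $Z$ on $S\times S$. It is a *cycle* if $\sum_yZ(x,y)=0$ for every $x$. A *2-chain* is a linear combination of oriented triples, with the usual boundary $\partial(x,y,z)=(x,y)+(y,z)+(z,x)$.

We use two standard facts about network flows.

* **Gale's theorem** [6]. Suppose the arcs have non-negative integer capacities, and the vertices have integer supplies summing to zero. An integer flow with these net outflows exists if the total supply of every vertex set is at most the total capacity of the arcs leaving it.
* **Integrality.** A real cycle can be rounded, up or down on each edge, to an integer cycle.

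**Lemma 7.** *Let $Z$ be an integer cycle on a set $S$ of size $n\ge3$, with $|Z|\le2$. If $n\ne4$, assume also that $|Z(e)|\le1$ for some edge $e$. Then $Z$ is the boundary of a 2-chain with coefficients in $\{0,\pm1\}$.*

*Proof.* For $n=3$, the cycle is $0$ or $\pm$ the boundary of the triangle.

For $n=4$, orient the four triangles $\tau_i$ as the boundary of a tetrahedron. Write $Z=\partial\sum c_i\tau_i$ with integers $c_i$. The coefficient of the common edge of $\tau_i$ and $\tau_j$ is $\pm(c_i-c_j)$, so $\max c_i-\min c_i\le2$. Adding a suitable common integer to the $c_i$ puts them all in $\{0,\pm1\}$ and does not change the boundary.

Let $n\ge5$. Choose a vertex $v$ that belongs to $e$ if $n=5$, and does not belong to $e$ if $n\ge6$. Put $S'=S\setminus\{v\}$. For an edge $xy$ in $S'$, let $u_{xy}=1$ if $xy=e$, and $u_{xy}=2$ otherwise. We seek an integer 1-chain $Y$ on $S'$ with
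$$|Y|\le1,\qquad |Z+Y|\le u\ \text{ on }S',\qquad \sum_{y\in S'}Y(x,y)=Z(x,v)\quad(x\in S').\tag{3}$$

Give the arc $(x,y)$ capacity 1 if $Z(x,y)<u_{xy}$, and capacity 0 otherwise. Give $x$ the supply $Z(x,v)$. The supplies sum to zero, and the net flow of any feasible integer flow satisfies (3).

To check Gale's condition, let $\emptyset\ne X\subsetneq S'$. Let $r\le s$ be the sizes of $X$ and $S'\setminus X$ in increasing order. Let $\sigma$ be the supply of $X$, and $q$ the capacity leaving $X$. Then $\sigma\le2r$.

Since $Z$ is a cycle, its values on the $rs$ arcs from $X$ to $S'\setminus X$ sum to $-\sigma$. On the $rs-q$ arcs of capacity zero its value is 2, with at most one exception where it is 1. On the other $q$ arcs its value is at least $-2$. Therefore
$$-\sigma\ge2(rs-q)-1-2q .$$
Suppose that $q\le\sigma-1$. Then $6r\ge3\sigma\ge2rs+3$, so $s\le2$. As $r+s\ge4$, we get $r=s=2$, $n=5$ and $\sigma=4$. But then $|Z(x,v)|=2$ for all $x\in S'$, contradicting $v\in e$. So $Y$ exists.

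By (3), $Z'=Z|_{S'}+Y$ is a cycle on $S'$ that satisfies the hypotheses of the lemma. By induction, $Z'=\partial c'$ for a $\{0,\pm1\}$-chain $c'$ on $S'$. Let $vY$ be the 2-chain with coefficient $Y(x,y)$ on $(v,x,y)$. Then $Z=\partial(c'-vY)$, and $c'$ and $vY$ use different triples. ∎

**Proposition 8.** *If $S\subset\mathbb R^2$ and $g\in M(S)$ is integer-valued, then $g$ has an integer expansion of height at most $\|g\|_\infty$.*

*Proof.* Assume $K=\|g\|_\infty\ge1$. For distinct $x,y\in S$ such that the open segment $xy$ contains no point of $S$, let $Z(x,y)$ be the value of $g$ just to the left of the directed segment minus its value just to the right. For all other pairs put $Z(x,y)=0$.

The jump is constant along each such segment, $Z$ is a cycle, and $g$ is the winding number of $Z$. Indeed, these three statements are linear in $g$ and hold for each triangle in $\mathcal T(S)$.

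Choose an edge $e$ joining two consecutive points of $S$ on the boundary of $\operatorname{conv}S$. Put $u=1$ on $e$ and $u=2$ on all other edges. Then $|Z|\le Ku$.

Round $Z/K$ to an integer cycle $Z_1$. Then $|Z_1|\le u$. Also $|Z-Z_1|\le(K-1)u$, because $Z-Z_1$ is a rounding of $(K-1)Z/K$. Repeating this, we write $Z=Z_1+\dots+Z_K$ with integer cycles satisfying $|Z_i|\le u$.

By Lemma 7, $Z$ bounds an integer 2-chain whose coefficients have absolute value at most $K$. The winding number of $\partial(x,y,z)$ is $\pm[\operatorname{conv}(x,y,z)]$, or zero if the points are collinear. Taking winding numbers gives the required expansion. ∎

**Proof of Theorem 1(2).** Again $[P]\in M(S)$ for $S=V_a(P)$. Let $d\ge3$. By Lemma 4(b), every two-dimensional iterated signed section of $[P]$ is bounded by $2^{d-3}$. These sections are integer-valued. Apply Proposition 8 to them, and then apply Lemma 4(c) repeatedly, ending with the prescribed vertex.

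For $d=2$, each signed section is a $\{0,\pm1\}$-combination of segments between consecutive points of $S$ on its line. For $d=1$, each signed section is $0$ or $\pm1$. In both cases Lemma 4(c) finishes the proof. ∎

## 5. An example in dimension 66

For a word $x$, let $x^{(p)}$ be the word obtained by deleting its $p$-th letter. The next lemma concerns a finite form of the periodic decomposition problem surveyed in [4]. It uses a feature of the pigeonhole principle that is familiar in proof complexity: over an alphabet of size eight, any eight positions can carry distinct letters, but nine cannot.

**Lemma 9.** *There is a function $F:\{1,\dots,8\}^9\to\{-4,-3,\dots,4\}$ that can be written as*
$$F(x)=\sum_{p=1}^9c_p(x^{(p)})\tag{4}$$
*with real functions $c_p$, and such that every such decomposition has $\max_p\|c_p\|_\infty\ge9$.*

*Proof.* The *type* of a word is the partition that lists the multiplicities of its letters. For example, type $2^2\,1^4$ means that two letters occur twice and four occur once. Define a function $b$ on words of length eight by the following table, with $b=0$ on all other types.

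| type | $1^8$ | $2\,1^6$ | $2^2\,1^4$ | $2^3\,1^2$ | $2^4$ | $3\,1^5$ |
|---|---|---|---|---|---|---|
| $b$ | $9$ | $-2$ | $1$ | $-2/3$ | $4/3$ | $1/2$ |

Put $F(x)=\sum_pb(x^{(p)})$. The type $1^9$ does not occur. The other types obtained by adding a letter to one of the six types above are listed below, and $F$ vanishes on all remaining types.

| type of $x$ | $F(x)$ |
|---|---|
| $2\,1^7$ | $2\cdot9+7\cdot(-2)=4$ |
| $2^2\,1^5$ | $4\cdot(-2)+5\cdot1=-3$ |
| $2^3\,1^3$ | $6\cdot1+3\cdot(-2/3)=4$ |
| $2^4\,1$ | $8\cdot(-2/3)+4/3=-4$ |
| $3\,1^6$ | $3\cdot(-2)+6\cdot(1/2)=-3$ |
| $3\,2\,1^4$ | $3\cdot1+2\cdot(1/2)=4$ |
| $3\,2^2\,1^2$ | $3\cdot(-2/3)=-2$ |
| $3\,2^3$ | $3\cdot(4/3)=4$ |
| $4\,1^5$ | $4\cdot(1/2)=2$ |

So $F$ has the stated range.

Now take any decomposition (4), and average it over all permutations of the positions and of the alphabet. We obtain $F(x)=\sum_p\bar c(x^{(p)})$. Here $\bar c(y)$ is the average of $c_p(y')$ over all $p$ and all words $y'$ of the same type as $y$.

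We claim that $\bar c=b$. Otherwise, choose $y$ with $\bar c(y)\ne b(y)$ whose largest multiplicity $\mu$ is as large as possible. Append to $y$ a letter of multiplicity $\mu$, obtaining $x$. Deleting one of the $\mu+1$ copies of that letter gives the type of $y$. Any other deletion leaves a multiplicity $\mu+1$, and there $\bar c=b$. Hence
$$0=\sum_p(\bar c-b)(x^{(p)})=(\mu+1)(\bar c-b)(y),$$
a contradiction. So $\bar c=9$ on type $1^8$, and some $c_p$ takes a value of at least 9. ∎

**Proposition 10.** *There are a set $S\subset\mathbb R^{66}$ of 78 points, a $\{0,\pm1\}$-valued $f\in M(S)$, and a generalized polytope $Q$ with $[Q]\in M(S)$, such that*
$$\|f\|_S\ge9/4,\qquad\|[Q]\|_S\ge9/8 .$$
*In particular $\gamma\ge(9/4)^{1/67}$.*

*Proof.* Write $\mathbb R^{66}=L_1\oplus\dots\oplus L_{12}$, where the first nine summands have dimension 7 and the last three have dimension 1. Let $S_p\subset L_p$ be the vertex set of a simplex that is full-dimensional in $L_p$ and has centroid $0$. Put $S=\bigcup S_p$ and $W=\prod S_p$. For $w\in W$ let
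$$C_w=\operatorname{conv}\big(\{0\}\cup (S\setminus\{w_1,\dots,w_{12}\})\big).$$
These are 66-simplices. Their interiors are disjoint, because for each $p$ the cones spanned by the sets $S_p\setminus\{v\}$, $v\in S_p$, have disjoint interiors in $L_p$.

A simplex $T\in\mathcal T(S)$ omits 11 points of $S$. It cannot use two complete groups $S_p$, since they have the same centroid. So it uses one complete group $S_p$ and omits exactly one point from each other group. Conversely, every such choice gives a simplex.

Subdividing $T$ at the origin gives $[T]=\sum[C_w]$. In this sum $w_p$ runs over $S_p$, and the other coordinates of $w$ are the omitted points. Consequently the expansions of a function $\sum_wG(w)[C_w]$ correspond exactly to the decompositions
$$G=\sum_{p=1}^{12}c_p,\qquad c_p:W\to\mathbb R\text{ independent of the }p\text{-th coordinate}.\tag{5}$$
The height of the expansion is $\max_p\|c_p\|_\infty$.

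Identify $W$ with $\{1,\dots,8\}^9\times\{\pm1\}^3$. Write $w=(x,\beta)$ and $\chi(\beta)=\beta_1\beta_2\beta_3$. For each $x$, put $G(x,\beta)=\chi(\beta)$ for $4+F(x)$ of the eight values of $\beta$, and $G(x,\beta)=-\chi(\beta)$ for the others. Then $G$ is $\pm1$-valued, and
$$\frac18\sum_\beta\chi(\beta)G(x,\beta)=\frac{F(x)}4 .\tag{6}$$

By (6), the multilinear expansion of $G-\chi F/4$ in $\beta$ has no term $\beta_1\beta_2\beta_3$. So each of its terms is independent of some $\beta_j$. Together with (4), this shows that $G$ has a decomposition (5). So does $G+\lambda$ for every constant $\lambda$.

Conversely, take any decomposition (5) of $G+\lambda$, multiply it by $\chi$, and average over $\beta$. The constant and the last three summands disappear. What remains is a decomposition of $F/4$ of the form (4), and the supremum norms have not increased. By Lemma 9, $\max_p\|c_p\|_\infty\ge9/4$.

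Take $f=\sum_wG(w)[C_w]$, and let $Q$ be the union of the $C_w$ with $G(w)=1$. Then $[Q]$ corresponds to $(G+1)/2$, and both bounds follow. ∎

This does not yet refute Conjecture GPSS, because the origin may be a combinatorial vertex of $Q$. The next section overcomes this obstacle.

## 6. Amplification, and removal of combinatorial vertices

**Proposition 11.** *Let $m\ge1$ and $S\subset\mathbb R^m$. Let $f\in M(S)$ be non-zero with values in $\{0,\pm1\}$, and put $K=\|f\|_S$. For every $t\ge2$ there is a generalized polytope $P$ of dimension $(m+1)t+O(\log t)$ with*
$$\|[P]\|_{V_c(P)}\ge K^te^{-O(\log^2t)} .$$
*The implied constants depend only on $S$ and $f$.*

The $t$-fold join of $f$ has norm at least $K^t$. We realize a multiple of it as an iterated signed section of a polytope $P$, in codimension $O(\log t)$. The polytope will have $t$ different dissections, the $i$-th of which avoids the unwanted vertices in the $i$-th factor.

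*Proof.* **Step 1: joins.** Let
$$E=\Big\{(x_1,\lambda_1,\dots,x_t,\lambda_t)\in(\mathbb R^m\times\mathbb R)^t:\ \sum\lambda_i=1\Big\},$$
an affine space of dimension $(m+1)t-1$. Let $\iota_i(x)\in E$ have $(x,1)$ in the $i$-th place and zeros elsewhere. For $X\subset\mathbb R^m$ put $X^*=\bigcup_i\iota_i(X)$.

The *join* $f_1*\dots*f_t$ of functions on $\mathbb R^m$ is the function on $E$ that equals $\prod_i f_i(x_i/\lambda_i)$ where all $\lambda_i>0$, and zero elsewhere. For convex $m$-polytopes $C_i$, the join of their indicator functions is the indicator function of
$$C_1*\dots*C_t=\operatorname{conv}\bigcup_i\iota_i(C_i).$$
The vertices of this polytope are the images of the vertices of the $C_i$.

An affinely independent subset of $S^*$ contains at most $m+1$ points of each $\iota_i(S)$. So $\mathcal T(S^*)$ consists exactly of the joins $T_1*\dots*T_t$ with $T_i\in\mathcal T(S)$. The arguments $x_i/\lambda_i$ vary independently, so the join identifies $M(S)^{\otimes t}$ with $M(S^*)$.

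Choose a linear functional $\varphi$ on $M(S)$ of dual norm 1 with $\varphi(f)=K$. By the definition of $\|\cdot\|_S$, its dual norm is $\sum_T|\varphi([T])|$. Hence $\varphi^{\otimes t}$ has dual norm 1 on $M(S^*)$. For $\Phi=f*\dots*f$ this gives
$$\|\Phi\|_{S^*}\ge K^t.\tag{7}$$

The hyperplanes spanned by $S$ cut $\operatorname{conv}S$ into convex $m$-polytopes, which we call *chambers*. Let $U$ consist of $S$ and all vertices of chambers. A *cell* is a join of $t$ chambers. The cells have disjoint interiors and have their vertices in $U^*$. Every $h\in M(S^*)$ has a constant value $h(C)$ on each cell $C$, and vanishes outside the cells.

**Step 2: the polytope.** By Proposition 6 we can write $f=\sum_{j=1}^N\varepsilon_j[T_j]$, with $\varepsilon_j=\pm1$ and $T_j\in\mathcal T(S)$, repetitions being allowed. Define
$$g_{i,j}=f*\dots*\varepsilon_j[T_j]*\dots*f,$$
with the exceptional factor in position $i$. These functions take values in $\{0,\pm1\}$, and $\sum_jg_{i,j}=\Phi$ for every $i$.

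Form $2t-1$ *blocks* of functions. Block $2i-1$ is the list $g_{i,1},\dots,g_{i,N}$. Each even-numbered block consists of the single function $-\Phi$. The functions in any two consecutive blocks sum to zero, and all the functions together sum to $\Phi$.

Fix $a$, independent of $t$, with $2^a\ge N$. Put $\ell=\lceil\log_2(2t)\rceil$ and $\Omega=\mathbb F_2^a\times\mathbb F_2^\ell$. Using a Gray code, choose distinct $z_1,\dots,z_{2t-1}\in\mathbb F_2^\ell$ such that consecutive ones differ in exactly one coordinate.

Give the functions in block $r$ distinct labels in $\mathbb F_2^a\times\{z_r\}$. Let $h_\omega$ be the function with label $\omega$, and let $h_\omega=0$ if the label $\omega\in\Omega$ is unused. Put
$$D=\mathbb F_2^a\times\{z\in\mathbb F_2^\ell:\ z\text{ has at most one non-zero coordinate}\},$$
and let $k=|D|=2^a(\ell+1)$. For $\beta\in\{\pm1\}^D$ define
$$\chi(\beta)=\prod_{\delta\in D}\beta_\delta,\qquad s(\beta)=\sum_{\delta:\ \beta_\delta=-1}\delta\ \in\Omega .$$
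The map $s$ is a syndrome map, as in Hamming codes. Flipping the coordinate $\delta$ changes the sign of $\chi$ and adds $\delta$ to $s$. Since $D$ generates $\Omega$ and contains $0$, the homomorphism $(\chi,s):\{\pm1\}^D\to\{\pm1\}\times\Omega$ is onto. Each of its fibres therefore has $2^k/(2|\Omega|)$ elements.

In $\mathbb R^D$, with standard basis $(e_\delta)$, let $\Delta_\beta=\operatorname{conv}(\{0\}\cup\{\beta_\delta e_\delta:\delta\in D\})$. Define
$$P=\bigcup\big\{C\times\Delta_\beta:\ C\text{ a cell},\ \ h_{s(\beta)}(C)=\chi(\beta)\big\}\ \subset\ E\times\mathbb R^D .\tag{8}$$
The pieces in (8) are full-dimensional convex polytopes with disjoint interiors. There is at least one, since $\Phi\neq0$. The dimension of $P$ is $(m+1)t-1+k$, and $k=O(\log t)$.

**Step 3: the combinatorial vertices.** We claim that
$$V_c(P)\subseteq\Sigma:=\big(S^*\times\{0\}\big)\cup\big(U^*\times\{\pm e_\delta:\delta\in D\}\big).\tag{9}$$
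Fix $i\in\{1,\dots,t\}$. We merge the pieces of (8) into larger convex polytopes, none of which has a vertex in $\iota_i(U\setminus S)\times\{0\}$.

First let $s(\beta)$ be a label from block $2i-1$, say $h_{s(\beta)}=g_{i,j}$. The value of this function on $C_1*\dots*C_t$ is zero unless $C_i\subseteq T_j$. With the other chambers fixed, it is the same for all $C_i\subseteq T_j$. So the pieces with this $\beta$ merge into convex polytopes
$$(C_1*\dots*T_j*\dots*C_t)\times\Delta_\beta .$$
These have no vertex in $\iota_i(U\setminus S)\times\{0\}$, because the vertices of $T_j$ lie in $S$.

There are an even number of blocks on each side of block $2i-1$. Group them into pairs of consecutive blocks. Fix one pair and one cell $C$. The values $h_\omega(C)$, for the labels $\omega$ in this pair, lie in $\{0,\pm1\}$ and sum to zero. So we can match the labels of value $1$ bijectively with those of value $-1$.

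Suppose $\omega$, of value $1$, is matched with $\omega'$, of value $-1$. By the choice of the $z_r$, we have $\delta=\omega+\omega'\in D$. Flipping the coordinate $\delta$ is a bijection $\beta\mapsto\beta'$ from the fibre $(\chi,s)=(1,\omega)$ to the fibre $(\chi,s)=(-1,\omega')$. It therefore pairs up the corresponding pieces of (8). Merge each pair into
$$C\times(\Delta_\beta\cup\Delta_{\beta'}).$$
The union $\Delta_\beta\cup\Delta_{\beta'}$ is a simplex in which $0$ is the midpoint of the edge $[-e_\delta,e_\delta]$. So the merged piece is convex and has no vertex in $E\times\{0\}$.

Every piece of (8) has now been used exactly once. Triangulate each merged polytope using only its own vertices. This gives a dissection of $P$ into simplices whose vertices lie in $U^*\times\{0,\pm e_\delta:\delta\in D\}$ and avoid $\iota_i(U\setminus S)\times\{0\}$. A combinatorial vertex must occur in all $t$ of these dissections, which proves (9).

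**Step 4: the norm.** By Theorem ABR and (9), we have $[P]\in M(V_c(P))\subseteq M(\Sigma)$.

Take signed sections successively along the $k$ coordinate hyperplanes $y_\delta=0$ of the factor $\mathbb R^D$, with positive sides $y_\delta>0$. This sends $[C\times\Delta_\beta]$ to $\chi(\beta)[C]$. By (8) and the size of the fibres, it sends $[P]$ to
$$\frac{2^k}{2|\Omega|}\sum_{\omega\in\Omega}h_\omega=\frac{2^k}{2|\Omega|}\,\Phi .$$
Each section discards $2|U^*|=2t|U|$ points of $\Sigma$, and the points left at the end form $S^*\times\{0\}$. Lemma 4(a) and (7) now give
$$\|[P]\|_{V_c(P)}\ \ge\ \|[P]\|_\Sigma\ \ge\ \frac1{(2t|U|)^k}\cdot\frac{2^k}{2|\Omega|}\,K^t\ =\ \frac{K^t}{2|\Omega|\,(t|U|)^k}.$$
Since $|\Omega|=O(t)$ and $k=O(\log t)$, the proposition follows. ∎

## 7. Proof of Theorem 2 and Corollary 3

Propositions 5 and 10 give $(9/4)^{1/67}\le\gamma\le5/4$. The inequality $B(d)\le A(d)$ follows from $V_a(P)\subseteq V_c(P)$. The upper bound on $A(d)$ is (2).

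Next we show that $B$ is non-decreasing. Place $P\subset\mathbb R^d$ in a hyperplane $H\subset\mathbb R^{d+1}$, and let $P'$ be the pyramid over $P$ with apex $v\notin H$. Coning a dissection of $P$ gives a dissection of $P'$, so $V_c(P')\subseteq V_c(P)\cup\{v\}$. Since $[P']_H=\pm[P]$, Lemma 4(a) yields
$$\|[P]\|_{V_c(P)}\le\|[P']\|_{V_c(P)\cup\{v\}}\le\|[P']\|_{V_c(P')} .$$

Fix $m$, $S$ and $f$ as in Proposition 11. For large $d$, choose the largest $t$ for which the polytope constructed there has dimension at most $d$. Then $t=d/(m+1)-O(\log d)$. By monotonicity,
$$\liminf_{d\to\infty}B(d)^{1/d}\ge\|f\|_S^{1/(m+1)} .$$
Take the supremum over $m$, $S$ and $f$. The case $m=0$ does not affect (1), since $\gamma>1$. We obtain $B(d)\ge\gamma^{d-o(d)}$.

Finally, let $Q$ and $S$ be as in Proposition 10. Theorem ABR gives $V_a(Q)\subseteq S$, so $\|[Q]\|_{V_a(Q)}\ge9/8$. As $A(66)$ is an integer, $A(66)\ge2$. The pyramid over $Q$ with apex $v$ has its indicator function in $M(S\cup\{v\})$, with norm at least $9/8$ by Lemma 4(a). Iterating gives $A(d)\ge2$ for all $d\ge66$. This proves Theorem 2.

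For $d\le3$, Conjecture GPSS follows from Theorem 1(2), because $V_a(P)\subseteq V_c(P)\subseteq S$. In dimension $d$ the conjecture implies $B(d)\le1$, which fails for all large $d$. This proves Corollary 3. ∎

**What remains open.** We have not determined the value of $\gamma$, or the first dimension in which Conjecture GPSS fails. The threshold given by Proposition 11 is effective but very large. The lower bounds concern algebraic and combinatorial vertices, and we make no claim about lower bounds when all geometric vertices in the sense of [1] are allowed.
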